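# Guiding-center motion beyond all orders for electrons in strong laser fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an electron in a Coulomb field and a monochromatic laser field of arbitrary intensity and ellipticity. Guiding-center models give this electron an energy which is conserved at every order of averaging. We determine what all these orders miss. For each passage near the ion with large angular momentum, we construct two exact guiding centers, one incoming and one outgoing, and we prove an asymptotic formula for the difference between their energies. The formula is nonperturbative in the laser field. It holds in three dimensions, uniformly for bound, threshold and unbound orbits of generic orientation. It fixes the best accuracy that a guiding-center energy can have, and it shows that the hierarchy of models does not converge to an exact reduction on any region extending to infinity.

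## I. Introduction

After strong-field ionization, an electron may be driven back onto its parent ion, or it may keep its distance [1]. In the second case it quivers around a slow orbit bent by the Coulomb force. Dubois, Berman, Chandre and Uzer described this orbit by a guiding center [2], and derived a hierarchy of averaged models up to seventh order [3]. The main quantity in these models is the guiding-center energy, whose sign separates escape from capture. Reference [3] tested its conservation numerically and suggested that the series converge far outside the quiver radius.

In atomic units and in the dipole approximation, the Hamiltonian is

$$H=\frac{|\mathbf p|^2}{2}+V(\mathbf r)+\mathbf r\cdot\mathbf E,\qquad V(\mathbf r)=-\frac1{\sqrt{|\mathbf r|^2+a^2}},\tag{1}$$

with $\mathbf r\in\mathbb R^3$, $a\ge0$, and

$$\mathbf E=\frac{E_0}{\sqrt{1+\xi^2}}\,(\hat{\mathbf x}\cos\theta+\hat{\mathbf y}\,\xi\sin\theta),\qquad\theta=\omega t+\phi,\quad 0\le\xi\le1 .$$

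We subtract the quiver motion $\alpha(\theta)=\mathbf E/\omega^2$. The Kramers–Henneberger variables $X=\mathbf r-\alpha$ and $P=\dot X$ have the Hamiltonian [4]

$$H_{\rm KH}=\frac{|P|^2}{2}+V(X+\alpha(\theta)).\tag{2}$$

Formal high-frequency expansions of such Hamiltonians are known to high order [5]. For Eq. (2), Floriani, Dubois and Chandre [6] bounded the error of first-order averaging, with bounds that grow exponentially in time. General averaging theorems give exponentially small upper bounds on the remainder [7,8], but not its actual size. The Kepler map [9] gives the energy exchanged in a passage, but only to first order in the field.

The closest nonperturbative results concern the restricted three-body problem: the circular case [10], the weakly elliptic case [11], and recently all eccentricities of the primaries [12]. They deal with planar motion near the parabolic limit.

In this article we compute the energy jump for Hamiltonian (1), including its prefactor, without assuming that the field is weak or that the orbit is planar or parabolic. For example, consider a threshold orbit of angular momentum $L$ whose pericenter lies along a linearly polarized field. With $q=E_0/\omega^2$, and $\phi$ the laser phase at the pericenter, the jump is

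$$\Delta\mathcal E=-\frac{2\,[\sin\phi+o(1)]}{L\sqrt q}\exp\left(-\frac{\omega L^3}{3}+\omega qL-\frac{16}{9\pi}\,\omega q^{3/2}\right),\qquad L\to\infty.\tag{3}$$

In Sec. II we state the general result and construct the exact guiding centers. In Sec. III we compute the jump and discuss its consequences for the hierarchy of models.

## II. Derivation of the exact guiding centers

### A. Reminders on averaging to all orders

We write $\bar g=\langle g\rangle$ for the average over $\theta$, $\tilde g=g-\bar g$, and $g^{[k]}=\langle ge^{-ik\theta}\rangle$.

The hierarchy can be continued to any order without expanding in the quiver radius. Start from $h_0=\langle H_{\rm KH}\rangle$ and $f_0=\tilde H_{\rm KH}$. Let $\chi_j$ be the zero-mean solution of $\omega\partial_\theta\chi_j=f_j$, and let $\varphi_j^s$ be its flow at fixed $\theta$. The Lie transform $\varphi_j^1$ turns $h_j+f_j$ into $h_{j+1}+f_{j+1}$, where

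$$h_{j+1}=h_j+\bar g_j,\qquad f_{j+1}=\tilde g_j,\qquad g_j=\int_0^1\{h_j+sf_j,\chi_j\}\circ\varphi_j^s\,ds .$$

Let $\Psi_n$ map $(X,P)$ to the coordinates reached after $n$ steps. The energy of the $n$-th model is $\mathcal E_n=h_n\circ\Psi_n$. At a real point we set

$$\rho=\min_\theta\left(|X+\alpha|^2+a^2\right)^{1/2},\qquad v=\left(|P|^2+1/\rho\right)^{1/2},\qquad\eta=\frac{v}{\omega\rho}.$$

The following is Neishtadt's estimate [7], in the local form that we need.

**Lemma 1.** *There are absolute constants $c,C$ such that, if $n\ge1$ and $Cn\eta\le1$, the $n$-th model is analytic on the complex ball $|\delta X|\le c\rho$, $|\delta P|\le cv$, and*

$$|f_n|\le\frac C\rho(Cn\eta)^n,\qquad|\mathcal E_n-h_0|\le\frac{C\eta}{\rho},\qquad|\dot{\mathcal E}_n|\le\frac{Cv}{\rho^2}(Cn\eta)^n.\tag{4}$$

*Proof.* Take $\rho$ and $v$ as units. The frequency is then $1/\eta$. On the ball of radius $1/8$ we have $h_0=O(1)$ and $f_0=O(f)$, with $f=1/(\rho v^2)\le1$. At every step $|\chi_j|\le2\pi\eta\sup|f_j|$.

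Reduce the radius by $1/32$ in the first step and by $1/(32n)$ in each later step. By Cauchy's inequality, $f_1$, $h_1-h_0$ and the first displacement are $O(\eta f)$. In later steps $\nabla\chi_j=O(n\eta\sup|f_j|)$, which is below the allotted width because $n^2\eta^2$ is small. Also $\nabla(h_j+sf_j)=O(1)$. Hence each step multiplies $\sup|f_j|$ by $O(n\eta)\le1/2$. The displacements and the corrections to $h_0$ sum to $O(\eta f)$. The last bound follows from $\dot{\mathcal E}_n=\{h_n,f_n\}\circ\Psi_n$. ∎

For $|X|$ large, the same proof works with $\theta$ in any fixed complex strip.

### B. Hypotheses and main result

A *passage* is a time, taken as $t=0$, at which $(X,P)$ is at the pericenter of its osculating Kepler orbit. At this time let

$$E=\frac{|P|^2}{2}-\frac1{|X|},\qquad L=|X\times P|,\qquad\mathbf e_1=\frac X{|X|},\qquad\mathbf e_2=\frac P{|P|},\qquad\mathbf e_3=\mathbf e_1\times\mathbf e_2 .$$

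We define

$$\mu=\frac1{\sqrt{1+2EL^2}},\qquad\lambda=\mu L,\qquad\tau=\int_0^L\frac{l^2\,dl}{1+2El^2}.\tag{5}$$

Thus $\mu$ is the inverse eccentricity. The projection of the quiver ellipse on the orbital plane is

$$\zeta(\theta)=\alpha\cdot(\mathbf e_1+i\mathbf e_2)=\zeta_1e^{i\theta}+\zeta_{-1}e^{-i\theta}.$$

Its foci are $\pm z$, where $z=2(\zeta_1\zeta_{-1})^{1/2}$ and $\operatorname{Re}z\ge0$.

We fix $E_0,\omega,\xi,a$ and two bounds $\mu\le\mu_{\max}$, $E\le E_{\max}$, and we let $L\to\infty$. All estimates are uniform in the remaining parameters. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when both $A\lesssim B$ and $B\lesssim A$.

**Theorem.** *There are constants $M,C,c>0$ such that, for $L$ large, each passage has an incoming and an outgoing guiding center. Their energies $\mathcal E^{\rm in}$ and $\mathcal E^{\rm out}$, defined by Eq. (9), both equal $E+O((L\lambda)^{-3})$ and have the following properties.*

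*(i) Up to errors at most $\mathcal N=e^{-(1+c)\omega\tau}$:*

- *If the Kepler orbit reaches the radius $ML\lambda$, they are the values of $\mathcal E_n$, with $n=\lfloor3\omega L\lambda^2\rfloor$, at the times when it enters and leaves that sphere.*
- *If it does not, $\mathcal E^{\rm out}$ is the incoming energy of the next passage.*
- *If $\mathcal E^{\rm out}>2\mathcal N$, the electron escapes and $\mathcal E^{\rm out}=\lim_{t\to+\infty}|P|^2/2$. The same holds for $\mathcal E^{\rm in}$ as $t\to-\infty$.*

*(ii) For every orientation, $\Delta\mathcal E=\mathcal E^{\rm out}-\mathcal E^{\rm in}$ satisfies $|\Delta\mathcal E|\le CL^{-1/2}e^{-\omega\tau+C\lambda}$.*

*(iii) If either $E$ or $\operatorname{Re}z$ stays above a positive constant, then*

$$\boxed{\;\Delta\mathcal E=-\sqrt{\frac{8\pi\omega}{L}}\,e^{-\omega\tau}\left\{\operatorname{Im}\left[e^{i\phi}\,\frac{2\zeta_1}{z}\,I_1(\omega\lambda z)\,e^{-\frac{16}{9\pi}\omega(\mu z)^{3/2}}\right]+o\!\left(\frac{e^{\omega\lambda\operatorname{Re}z}}{\sqrt\lambda}\right)\right\}\;}\tag{6}$$

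*where $I_1$ is the modified Bessel function and the power is the principal one.*

When $\operatorname{Re}z$ stays above a positive constant, the error in Eq. (6) is $o(1)$ times the amplitude of the main term, since $I_1$ has no zeros in the right half-plane. Equation (3) is the case $E=0$, $z=2\zeta_1=q$.

The proof follows Lazutkin's strategy [13] of comparing two solutions near a complex singularity. Two features are specific to this problem. The quiver motion spreads the singularity over a set which can be many laser periods wide. Moreover, the laser changes the Coulomb force near this set by a relative amount of order one.

### C. Construction of the guiding centers

#### 1. Two-time formulation

We measure lengths in units of $L\lambda$, the time $u$ in units of $L\lambda^2$, and energies in units of $\lambda^{-2}$. Set

$$b=\frac1{L\lambda},\qquad\nu=\frac1\epsilon=\omega L\lambda^2,\qquad\hat\tau=\frac{\tau}{L\lambda^2}.$$

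Equation (5) gives $1\lesssim\hat\tau\le1$ and $\lambda\gtrsim1$. Hence

$$\nu b=\omega\lambda,\qquad\nu b^{3/2}=\omega\mu^{1/2},\qquad\epsilon\lesssim b\lesssim\epsilon^{2/3},\qquad b\lesssim\mu\lesssim1.\tag{7}$$

Let $r=X+b\alpha$ and $S=r\cdot r+b^2a^2$, with a bilinear dot product. The potential is $U=-\mu S^{-1/2}$ and the force is $F=-\mu rS^{-3/2}$. We look for $X(u,\theta)$, periodic in $\theta$, such that

$$D^2X=F(X,\theta),\qquad D=\partial_u+\nu\partial_\theta.\tag{8}$$

We require $X$ and $DX$ at the base point $(0,\phi)$ to be the initial data of the electron. Then $X(u,\phi+\nu u)$ is the true trajectory, and we call $\bar X(u)$ its guiding center. Its energy is

$$\mathcal E=\left\langle DX\cdot\partial_uX-\tfrac12DX\cdot DX+U\right\rangle.\tag{9}$$

This is exactly independent of $u$, because Eq. (8) gives $\partial_u(\frac12DX\cdot DX-U)=D(DX\cdot\partial_uX)$. With $P=DX$, it equals $\langle H_{\rm KH}-\nu P\cdot\partial_\theta X\rangle$. This is a Poincaré–Cartan integral around a loop, as in Kruskal's theory [14].

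#### 2. The Kepler orbit in complex time

Let $K(u)$ be the osculating orbit and $R$ its radius. With $\varpi^2=1-\mu^2$, $\Sigma(s)=(\cosh\varpi s-1)/\varpi^2$ and $du=R\,ds$,

$$R=\frac1{1+\mu}+\Sigma,\qquad K=\left(\frac1{1+\mu}-\mu\Sigma\right)\mathbf e_1+\Sigma'\,\mathbf e_2 .$$

These orbits form a compact family for $0\le\mu\le\mu_{\max}$. The first zero $is_0$ of $R$ on the positive imaginary axis satisfies $\cos\varpi s_0=\mu$, and $u(is_0)=i\hat\tau$. For real $x$ and $|y|\le s_0$,

$$\operatorname{Re}R(x+iy)=R(iy)+\Sigma(x)\cos\varpi y\ge R(iy).$$

Thus $u(s)$ is univalent for $|\operatorname{Im}s|<s_0$, and $\operatorname{Im}u(x+is_0)>\hat\tau$ unless $\Sigma(x)=0$. Therefore $K$ is analytic and $R\ne0$ on $|\operatorname{Im}u|\le\hat\tau$, except at $\pm i\hat\tau$ and their translates by the Kepler period.

For any vector we use the components $Y_\pm=Y\cdot(\mathbf e_1\pm i\mathbf e_2)$ and $Y_3=Y\cdot\mathbf e_3$. Put $w=u-i\hat\tau$. At $is_0$ we have $K=\mathbf e_1+i\mathbf e_2$ and $dR/ds=i$, so $K_+K_-=R^2=2iw\,[1+O(|w|^{1/2})]$. Integrating $K_+''=-\mu K_+^{-1/2}K_-^{-3/2}$ gives

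$$K_-=2+O(|w|^{1/2}),\qquad K_+=iw+\frac{\sqrt2}{3}\mu\,(iw)^{3/2}+O(|w|^2).\tag{10}$$

#### 3. Domains and bounds on the force

By Eq. (10), the force is singular near the ellipse $iw+b\zeta(\theta)=0$. We avoid this ellipse in one of two ways, with $N$ a large constant.

- **(A)** For any orientation, set $\kappa=0$, $u_*=i\hat\tau$ and $u_0=u_*-iNb$.
- **(B)** If $\operatorname{Re}z\gtrsim1$, write $\zeta=z\cos(\theta-\theta_*)$. Set $\kappa=\operatorname{Im}\theta_*$, which is bounded, $u_*=i\hat\tau-ibz$ and $u_0=u_*-iN\epsilon$.

In case (B), the shift of the phase to $\operatorname{Im}\theta=\kappa$ collapses the ellipse to a segment with lower end $u_*$. We use (A) for statement (ii), and for (iii) when $E\gtrsim1$, in which case $b\asymp\epsilon$ and $\mu\to0$. We use (B) for the rest of (iii).

Let $u_c$ be the first positive time at which $R=M$, or half the period if there is none. It depends continuously on $\mu$, so $u_c\asymp1$. Define the trapezoids

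$$\Omega^{\rm in/out}=\left\{|\operatorname{Re}u|\le\tfrac32u_c,\quad|\operatorname{Im}u|\le\operatorname{Im}u_0\mp\sigma\operatorname{Re}(u-u_0)\right\}.$$

We choose $M$ first (Sec. II C 6), then $\sigma$ small, then $N$ large. Until $N$ is fixed, the implicit constants do not depend on it.

On these domains we take $\theta=\vartheta+\kappa u/\hat\tau$ with $\vartheta$ real. Functions are continuous in $\vartheta$ and holomorphic in $u$ at fixed $\vartheta$. The symbol $\partial_u$ still means the derivative at fixed $\theta$. Cauchy's inequality applies to it through

$$\nu'\partial_u=\nu\,\partial_u|_\vartheta-(\kappa/\hat\tau)D,\qquad\nu'=\nu-\kappa/\hat\tau .$$

The whole construction is symmetric under complex conjugation.

Let $d_+$ and $d_-$ be the distances from $u$ to $u_*$ and to its conjugate, and let $d=\min(d_+,d_-)\gtrsim N\epsilon$. We use the $u$-dependent norm

$$\|Y\|=\max\left(\frac{|Y_+|}{d_+},\frac{|Y_-|}{d_-},\frac{|Y_3|}{\sqrt d}\right),\qquad|Y\cdot Y'|\lesssim d\,\|Y\|\,\|Y'\| .$$

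**Lemma 2.** *Let $\psi=0$ in case (A) and $\psi=\operatorname{Re}(\theta-\theta_*)$ in case (B). For $\|X-K\|\le c$,*

$$|r_+|\gtrsim d_++b(1+\cos\psi),\qquad\|\partial_X^jF\|\lesssim\mu d^{-3/2}\quad(j=0,1,2).\tag{11}$$

*The function $G=F(K,\theta)-K''$ satisfies*

$$\|G\|\lesssim\mu d^{-3/2}\frac b{b+d},\qquad\|\bar G\|\lesssim\mu d^{-3/2}\frac{b^2}{(b+d)^2}.\tag{12}$$

*Proof.* Outside small fixed discs around $\pm i\hat\tau$, compactness shows that $K$ is analytic and $|K_\pm|\gtrsim1$ when $\sigma$ is small. In the upper disc, case (A) follows from $K_++b\zeta=iw+O(|w|^{3/2}+b)$. In case (B),

$$K_++b\zeta=i\left[u-u_*-ibz(1+\cos\psi)\right]+O(|w|^{3/2}+b|w|).$$

For small $\sigma$, the direction $iz$ points strictly away from the half-plane below the upper edge of the trapezoid. The modulus of the bracket is therefore $\gtrsim d+b(1+\cos\psi)$. By Eq. (7) the error is $O(d^{3/2}+bd+\epsilon)$, and it is absorbed for $N$ large. This proves the first bound, and by symmetry $|r_-|\gtrsim d_-$.

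Next, $S-r_+r_-=O(b^2+c^2d)$, so $|S|\asymp|r_+r_-|$. This gives the bound on $F$, and Cauchy's inequality gives those on its derivatives.

For $d\lesssim b$, Eq. (12) follows by bounding $F$ and $K''$ separately. For larger $d$, regard the amplitude $b$ in $F$ as a complex variable in a disc of radius $cd$. There $G$ is analytic and $O(\mu d^{-3/2})$. It vanishes at $b=0$, and its linear term has zero mean. Cauchy's inequality gives Eq. (12). ∎

#### 4. Iterative procedure

Let $\Omega$ be $\Omega^{\rm in}$, $\Omega^{\rm out}$ or their intersection. It is convex, and its top vertex $u_t$ satisfies $\operatorname{Im}(u_t-u)\gtrsim|u_t-u|$ on $\Omega$. We invert $D$ on zero-mean functions by

$$(Jg)^{[k]}(u)=\int_{u_t}^ue^{ik\nu(u'-u)}g^{[k]}(u')\,du'\qquad(k>0),\tag{13}$$

and by the same integral from the bottom vertex for $k<0$. Then

$$\mathcal Gg=J^2\tilde g+\int_0^u(u-u')\bar g(u')\,du'-J^2\tilde g(0,\phi)-u\,J\tilde g(0,\phi)$$

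solves $D^2Y=g$, with $Y=DY=0$ at the base point. For $0\le\beta<1$ we use the weights

$$m_\beta(u)=d^{-1}(b+d)^{-1/2}\exp\left(\gamma|u|+\beta\nu|\operatorname{Im}u|\right),$$

and $\|g\|_2$ denotes the root mean square of $\|g\|$ over $\vartheta$.

**Lemma 3.** *If $\|g\|_2\le d^{-3/2}m_\beta$ on $\Omega$, then $\sup_\vartheta\|\mathcal Gg\|\le[C\gamma^{-1/2}+o(1)]\,m_\beta$.*

*Proof.* On the segments of integration in Eq. (13), put $y=|\operatorname{Im}(u'-u)|\asymp|u'-u|$. Powers of $d_\pm$ and of $b+d$ change between $u$ and $u'$ by at most $C(1+y/\epsilon)^p$, for some fixed $p$. The Cauchy–Schwarz inequality in $k$ gives

$$\|J\tilde g(u)\|\lesssim\int(e^{2\nu'y}-1)^{-1/2}(1+y/\epsilon)^p\,\|g(u')\|_2\,|du'| .$$

Hence $J$ gains a factor $\epsilon$ for any weight made of such powers and of the exponential in $m_\beta$. The three terms of $\mathcal Gg$ which contain $J$ are therefore $O(\epsilon^{1/2})m_\beta$.

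On the segment $[0,u]$ we have $d(u')\asymp d(u)+|u-u'|$, because $0$ is at distance $\asymp1$ from the slanted edges. Thus

$$\left\|\int_0^u(u-u')\bar g\,du'\right\|\lesssim\frac1{d(u)}\int_0^ud(u')^2\,\|\bar g(u')\|\,|du'|.\tag{14}$$

The right-hand side is $\lesssim m_\beta(u)\int_0^\infty s^{-1/2}e^{-\gamma s}ds$. ∎

We now write $X=K+Y$ and iterate $Y\mapsto\mathcal G[F(K+Y,\theta)-K'']$ from $Y=0$. By Eqs. (12) and (14) and the gain of $J$, the first iterate is $O(\mu b^2m_0)$. By Lemmas 2 and 3, for $\gamma$ large the map contracts by $1/2$ in the norm $\sup\|Y\|/m_0$, as long as $\|Y\|\le c$. This condition holds for $N$ large, since $\mu b^2m_0\lesssim\epsilon/d\lesssim1/N$. We fix $N$ accordingly.

We obtain exact solutions $X^{\rm in}$ and $X^{\rm out}$ of Eq. (8) on the two trapezoids. Both contain the true trajectory, and both satisfy

$$\|Y\|\lesssim\frac{\mu b^2}{d\sqrt{b+d}}\lesssim\frac\epsilon d,\qquad\|\tilde Y\|+\epsilon\|D\tilde Y\|\lesssim\epsilon^2\mu d^{-3/2}.\tag{15}$$

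Evaluating Eq. (9) at $u=0$ shows that their energies differ from the Kepler energy by $O(\mu b^2)$. In atomic units this is $O((L\lambda)^{-3})$.

#### 5. Comparison of two solutions

On $\Omega^{\rm in}\cap\Omega^{\rm out}$, whose top vertex is $u_0$, let $W=X^{\rm out}-X^{\rm in}$ and $y=\operatorname{Im}u_0-|\operatorname{Im}u|$. Both $W$ and $DW$ vanish at the base point, and $\|D^2W\|\lesssim d^{-3/2}\|W\|$.

Write $W=W_h+\mathcal G(D^2W)$, so that $D^2W_h=0$. For $k>0$,

$$W_h^{[k]}=e^{-ik\nu(u-u_0)}\left[W^{[k]}(u_0)+(u-u_0)(DW)^{[k]}(u_0)\right].$$

The negative harmonics follow by symmetry. The mean is the affine function of $u$ fixed by the conditions at the base point. By Eq. (15), $\|W_h\|_2\lesssim\mu\epsilon^{1/2}m_\beta/m_\beta(u_0)$. Lemma 3 then gives the same bound for $W$.

For $y\gtrsim\epsilon$, the Cauchy–Schwarz inequality makes this bound pointwise in $\vartheta$. We bound $D\tilde W$ with one application of $J$, and $u$-derivatives by Cauchy's inequality. On the segment from $0$ to $u_1=u_0-i\epsilon$, this gives

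$$\|W\|+\epsilon\|DW\|+\epsilon\|\partial_uW\|\lesssim\mu\epsilon^{1/2}e^{-\beta\nu y}.\tag{16}$$

The same proof applies on a rhombus of fixed width and half-height $h$ on which $d\asymp1$. Its center is real, and the base point is moved there along the true trajectory. Suppose that $W$ and $DW$ are bounded, and that the equation and the base conditions hold up to errors $\varrho$. Then at the center

$$|W|+|DW|+|\partial_uW|\lesssim\nu^p\left(e^{-\beta\nu h}+\varrho\right).\tag{17}$$

The energies (9) of the two solutions differ by at most a constant times this bound.

#### 6. Links with the hierarchy of models

We now prove (i) for the outgoing energy; the incoming case is symmetric. The domain $\Omega^{\rm out}$ contains a rhombus centered at $u_c$ with half-height $h=\hat\tau+\sigma u_c/2$. Since $h>\hat\tau$, we have $\nu^pe^{-\beta\nu h}\ll\mathcal N$ for $\beta$ close to $1$ and $c$ small. Up to $\mathcal N$, therefore, $\mathcal E^{\rm out}$ is the energy of *any* solution near $K$ on this rhombus which contains the trajectory.

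*The orbit reaches the radius $M$.* At $u_c$ we have $\eta\le C/(M\nu)$. We choose $M$ so large that $(Cn\eta)^n\le e^{-n}$ for $n=\lfloor3\nu\rfloor$, even if $\eta$ is doubled. Let $Z(u)$ be the orbit of $h_n$ through the image under $\Psi_n$ of the true state at $u_c$. For $M$ large it stays in the ball of Lemma 1 throughout the rhombus.

The position part of $\Psi_n^{-1}(Z(u),\theta)$ solves Eq. (8) up to $O(\nu e^{-n})$. The Poincaré–Cartan integral is invariant under $\Psi_n$, so the energy of this approximate solution is $h_n(Z)=\mathcal E_n$ up to the same error. Since $\hat\tau\le1$, Eq. (17) proves the first statement.

*The orbit does not reach the radius $M$.* The trajectory stays close to $K$ for a full period, so another passage follows with nearly the same elements. Its incoming domain contains the same rhombus. The two solutions may use different values of $\kappa$. We bring both to real $\theta$ by following the flow for a complex time $O(\epsilon)$, which preserves Eq. (9). Equation (17) proves the second statement.

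*Escape.* If $\mathcal E^{\rm out}>2\mathcal N$, the orbit crosses the radius $M$ outward. We return to atomic units, keep $n$ fixed, and set $B=X\cdot P>0$. As long as $\mathcal E_n$ lies between zero and twice its exit value,

$$\dot B=2\mathcal E_n+\frac{1+o(1)}{|X|}\gtrsim v^2 .$$

Hence $|X|$ increases and $\eta$ stays below twice its exit value. Since $B\lesssim\rho v$,

$$\int\frac v{\rho^2}\,dt\lesssim\sup v\int\frac{\dot B}{B^2}\,dt\lesssim1 .$$

By Eq. (4), the total variation of $\mathcal E_n$ is $O(e^{-n})$. The condition on $\mathcal E_n$ thus holds forever, $|X|\to\infty$, and $\mathcal E_n-|P|^2/2\to0$. This completes the proof of (i).

## III. Analysis of the energy jump

### A. Reduction to the first harmonic

In scaled units, let $T=\partial_uX^{\rm in}$, which solves $D^2T=(\partial_XF)T$. Define the Wronskian

$$Q=T\cdot DW-DT\cdot W .$$

Expanding Eq. (9) around $X^{\rm in}$ at $u=0$ and integrating by parts in $\theta$ gives

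$$\Delta\mathcal E=\langle Q\rangle+O\!\left(|W|^2+|DW|^2+|\partial_uW|^2\right).\tag{18}$$

Since $Q$ vanishes at the base point, $\langle Q\rangle=-\sum_{k\ne0}Q^{[k]}(0)e^{ik\phi}$. Since $\partial_XF$ is symmetric,

$$DQ=T\cdot\left[F(X^{\rm out})-F(X^{\rm in})-\partial_XF(X^{\rm in})W\right].$$

On $[0,u_1]$, Eqs. (10) and (15) give

$$\|T\|\lesssim1/d,\qquad\|\tilde T\|+\epsilon\|DT\|\lesssim\epsilon\mu d^{-3/2}.\tag{19}$$

With $\beta=3/4$ in Eq. (16), it follows that $|DQ|\lesssim\mu^3\epsilon^{-1/2}e^{-3\nu y/2}$. We insert this in the identity

$$Q^{[k]}(0)=e^{ik\nu u_1}Q^{[k]}(u_1)-\int_0^{u_1}e^{ik\nu u}(DQ)^{[k]}\,du .$$

For $k=1$ the integral is $O(\mu^3\epsilon^{1/2}e^{-\nu\operatorname{Im}u_0})$. By the Cauchy–Schwarz inequality, the harmonics $k\ge2$ contribute $O(\nu^pe^{-3\nu\operatorname{Im}u_0/2})$ in total. So does the remainder in Eq. (18). The negative harmonics are the complex conjugates of the positive ones. Hence

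$$\Delta\mathcal E=-2\operatorname{Re}\left[e^{i\phi+i\nu u_1}Q^{[1]}(u_1)\right]+O\!\left(\mu e^{-\nu\operatorname{Im}u_0}\right).\tag{20}$$

Equations (16) and (19) give $|Q(u_1)|\lesssim\mu\sqrt\nu$, which is $\sqrt{\omega/L}$ in atomic units. In case (A), $\nu\operatorname{Im}u_0=\omega\tau-N\omega\lambda$. This proves (ii).

### B. Position of the complex collision

A shift of order $\epsilon$ in the singularity changes the jump by a factor of order one. We therefore need its position to accuracy $o(\epsilon)$.

**Lemma 4.** *Under the hypotheses of (iii), both solutions satisfy, for $d_+=O(\epsilon)$,*

$$r_+=iw+b\zeta+\delta+o(\epsilon),\qquad\delta=\frac{16}{9\pi}\,\mu\,(bz)^{3/2},\tag{21}$$

*together with $r_-=2+o(1)$ and $S=r_+r_-[1+o(1)]$. Moreover $\bar X_+'=i+o(1)$, $\bar X_-'=O(\epsilon^{-1/2})$ and $\bar X_3'=O(\log\nu)$.*

*Proof.* Equations (11), (12) and (15) give

$$\|\bar Y''\|\lesssim d^{-3/2}\left[\frac{b^2}{(b+d)^2}+\frac\epsilon d\right].$$

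Integrate each component along $[0,u]$, with initial values $O(b^2)$. One integration, together with Eq. (10), gives the statements on $\bar X'$. Two integrations give $\bar Y_-=O(b^{1/2})$ and $\bar Y_3=O(b+\epsilon\log\nu)=o(\epsilon^{1/2})$. Also $\|\tilde Y\|=o(1)$. This proves the statements on $r_-$ and $S$.

In case (A) we have $b\asymp\epsilon$. Then $Y_+$, $K_+-iw$ and $\delta$ are all $o(\epsilon)$, and Eq. (21) follows.

In case (B) we compare $\bar Y_+$ with

$$\Lambda(w)=\frac{\sqrt2}{3}\mu\left[\left\langle(iw+b\zeta)^{3/2}\right\rangle-(iw)^{3/2}\right].$$

Its second derivative is what $\bar G_+$ becomes when $F_+$ is replaced by $-\mu2^{-3/2}(iw+b\zeta)^{-1/2}$, and $K_+''$ by the same expression at $b=0$. For $d\lesssim b$, Eq. (10) shows that these replacements have relative error $O(b^{1/2}+\epsilon/d)$. For larger $d$, the relative error is $O(d^{1/2})$ on the whole disc of complex amplitudes used in Lemma 2. Averaging and subtracting the value at $b=0$ then gains the factor $(b/d)^2$. Therefore

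$$|\bar Y_+''-\Lambda''|\lesssim d^{-1/2}\left[\frac{b^2}{(b+d)^2}\left(\sqrt{b+d}+\frac\epsilon d\right)+\|Y\|\right].$$

At $u=0$, $\Lambda$ and $\Lambda'$ are $O(b^2)$. Integrating twice, with the first bound in Eq. (15), we find

$$|\bar Y_+-\Lambda|\lesssim b^2\log(1/b)+\epsilon b^{1/2}=o(\epsilon).$$

Together with Eq. (10), this gives $r_+=iw+b\zeta+\frac{\sqrt2}3\mu\langle(iw+b\zeta)^{3/2}\rangle+o(\epsilon)$. Finally $iw+b\zeta=bz(1+\cos\psi)+O(\epsilon)$ and $\langle(1+\cos\psi)^{3/2}\rangle=8\sqrt2/(3\pi)$, which gives $\delta$. ∎

### C. Evaluation of the jump

At $u_1$ we now have $d\asymp\epsilon$. By Eqs. (16) and (19), the terms $\tilde T\cdot DW$ and $DT\cdot W$ of $Q$ are $O(\mu^2)$. Thus $Q^{[1]}=\bar T\cdot(DW)^{[1]}+O(\mu^2)$.

Let $\Gamma$ be the V-shaped path from the top vertex of $\Omega^{\rm in}$, through $u_1$, to the top vertex of $\Omega^{\rm out}$. Equation (13) gives exactly

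$$e^{i\nu u_1}(DW)^{[1]}(u_1)=-\int_\Gamma e^{i\nu u}F^{[1]}\,du ,$$

where $F$ is evaluated on $X^{\rm in}$ along the left branch and on $X^{\rm out}$ along the right one. On $\Gamma$ we have $|e^{i\nu(u-u_1)}|\le e^{-c|u-u_1|/\epsilon}$.

We expand $\bar T\cdot F=\frac12(\bar T_+F_-+\bar T_-F_+)+\bar T_3F_3$, with $\bar T$ taken at $u_1$. By Lemmas 2 and 4, the terms in $F_+$ and $F_3$ contribute $O(\mu\log\nu)=o(\mu b^{-1/2})$ to $Q^{[1]}(u_1)$. For the remaining term, Eq. (11) gives

$$\langle|F_-|\rangle\lesssim\mu\left\langle[\epsilon+b(1+\cos\psi)]^{-3/2}\right\rangle\lesssim\mu\epsilon^{-1}b^{-1/2}\tag{22}$$

on all of $\Gamma$.

Put $x=iw+b\zeta+\delta$. For $N$ large, $\mu x^{-3/2}$ obeys the same bound (22). On any part $|u-u_1|\le C\epsilon$ of the path, Lemma 4 gives $F_-=-\mu2^{-1/2}x^{-3/2}[1+o(1)]$ uniformly. The rest of the path is controlled by Eq. (22) and the exponential factor. Letting $L\to\infty$ and then $C\to\infty$, we obtain

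$$e^{i\nu u_1}Q^{[1]}(u_1)=\frac{i\mu}{2^{3/2}}\int_\Gamma e^{i\nu u}\left\langle e^{-i\theta}x^{-3/2}\right\rangle du+o\!\left(\mu b^{-1/2}e^{-\nu\operatorname{Im}u_0}\right).\tag{23}$$

By the proof of Lemma 2, $x$ does not vanish while $\operatorname{Im}\theta$ moves from $\kappa\operatorname{Im}u/\hat\tau$ to $\kappa$. We may therefore average on the fixed line $\operatorname{Im}\theta=\kappa$ and integrate over $u$ first. Extending $\Gamma$ to infinity costs only $O(e^{-c\nu}e^{-\nu\operatorname{Im}u_0})$. In the variable $x$, the path is then a Hankel contour, and

$$\int e^{i\nu u}x^{-3/2}\,du=e^{-\nu(\hat\tau+b\zeta+\delta)}\int e^{\nu x}x^{-3/2}\,\frac{dx}i=4\sqrt{\pi\nu}\;e^{-\nu(\hat\tau+b\zeta+\delta)} .$$

The remaining average is

$$\left\langle e^{-i\theta-\nu b\zeta}\right\rangle=-\frac{2\zeta_1}{z}\,I_1(\nu bz).$$

We substitute these expressions in Eqs. (23) and (20). By Eq. (7), $\nu b=\omega\lambda$ and $\nu\delta=\frac{16}{9\pi}\omega(\mu z)^{3/2}$. Also $\nu\hat\tau=\omega\tau$, and the energy $\mu\sqrt\nu$ is $\sqrt{\omega/L}$ in atomic units. This gives Eq. (6) and completes the proof of the theorem. ∎

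### D. Discussion

*Comparison with perturbation theory.* Linearizing Eq. (6) in the field, for the orbit of Eq. (3), gives

$$-E_0\sqrt{2\pi L/\omega}\;e^{-\omega L^3/3}\sin\phi .$$

This agrees with the saddle-point value of the work $-\int\mathbf E\cdot\dot{\mathbf r}\,dt$ along the parabola, which is the first-order kick of the Kepler map [9]. However, Eq. (3) shows that at any fixed intensity this kick is too small by a factor growing exponentially with $L$.

The Bessel factor is a classical counterpart of those in laser-assisted scattering [15]. The last factor in Eq. (6) comes from the deformation of the orbit by the laser. Keeping the full potential but integrating along the Kepler orbit, as in Melnikov's method, amounts to setting $Y=0$ in Lemma 4. This would give $\sqrt2/3$ in place of $16/(9\pi)$, and hence a wrong prefactor for bound and threshold orbits.

*There is no exact guiding-center energy.* Let $E_0>0$, and consider any region $|X|>R_0$, $|P|<P_0$. Suppose that a function $\mathcal I(X,P,t)$ is constant along trajectories in this region, and that $\mathcal I-|P|^2/2\to0$ as $|X|\to\infty$.

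Choose $0<E<P_0^2/2$, $\mathbf e_1=\hat{\mathbf x}$, $\mathbf e_2=\hat{\mathbf y}$ and $\phi=\pi/2$. Then $\zeta_1>0$ and $z\ge0$, so the main term of Eq. (6) is nonzero and much larger than $\mathcal N$. For $L$ large the whole trajectory lies in the region. By (i), its drift energies at $t=\pm\infty$ differ, which contradicts the existence of $\mathcal I$.

The energy of each model of Ref. [3] tends to $|P|^2/2$ at infinity. In two or three dimensions, these energies therefore cannot converge uniformly to a conserved quantity on such a region, however large $R_0$ is. More generally, any energy with this limit must vary by at least $|\Delta\mathcal E|-2\mathcal N$ along a scattering trajectory.

*Limits of the result.* The theorem is asymptotic, and we have not estimated how large $L$ must be. It does not cover recollisions, one-dimensional motion, or eccentricities tending to zero. When $\operatorname{Re}z\to0$ and $E$ does not stay above a positive constant, we prove only (i) and (ii). Bound orbits lying exactly in the plane of a circularly polarized field are in this case.

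## Conclusions

At large angular momentum, each passage of a laser-driven electron has an incoming and an outgoing guiding center, each with an exactly conserved energy. Far from the ion, the optimally truncated hierarchy reproduces the first energy before the passage and the second after it. Their difference is invisible at every fixed order of averaging.

Equation (6) gives this difference for any intensity and ellipticity. It is set by the imaginary time at which the Kepler orbit reaches the ion, by the foci of the projected quiver ellipse, and by the shift of that collision in the laser-dressed potential. It provides a nonperturbative kick for the Kepler map, and it is the limit of accuracy of any guiding-center energy.
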